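\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs,natbib}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{definition*}{Definition}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\ece}{\mathrm{ece}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\one}{\mathbf 1}

\title{\bf The Price of Allocation-Invariant Estimands\\ in Master Protocol Trials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The entire concurrently eligible (ECE) estimand does not depend on the randomization ratios of a master protocol trial. Under standard ratios, however, its variance can exceed that of an inverse-variance weighted analysis by a factor proportional to the number of arms $J$. We determine how much of this loss is unavoidable. The \emph{price} of an estimand is the smallest factor by which enrollment must grow so that, after re-allocation, any competing design and choice of estimands is matched in all comparisons at once. We give an exact formula for the price. For the ECE estimand with a shared control, it is governed by the $L^2$ norm of the maximal operator of the eligibility sets. In platform trials the worst-case price lies between $5.82$ and $6.17$, whatever the number of arms, and no allocation-invariant estimand can guarantee less than $4$. An explicit randomization rule achieves a bounded price without knowledge of future arms. When all pairs of arms are compared, the worst-case price has order $\log J$, and the ECE estimand is optimal in order. Under arbitrary eligibility criteria it is not. Its worst-case price then has order $J$, whereas the best allocation-invariant estimand, which we construct, has worst-case price of order $\sqrt J$.
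\end{abstract}

\section{Introduction}

\subsection{Background}

In a master protocol trial, the arms open to a patient depend on when the patient enrolls and on the patient's characteristics. Assignment probabilities therefore differ between strata, and a treatment effect has to be defined by some weighting of those strata. The usual stratified analysis weights them by precision. Its target population then moves whenever the randomization ratios move.

\citet{qian2024} argued that an estimand should not have this dependence. They proposed the entire concurrently eligible (ECE) population, which consists of everyone who could have received either of the two arms being compared. They also gave estimators whose validity rests on randomization alone, and compared those estimators under a given design. Their comparison does not say what is lost by choosing this estimand in the first place. The loss matters because master protocols are adopted largely to save patients.

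\subsection{Two open questions}

\noindent\emph{1. How many patients does allocation invariance cost?}\\
The ECE estimand requires every arm to be sampled throughout its eligible population, including strata in which many arms compete for patients. Part of the resulting loss can be recovered by changing the randomization ratios, but a change that helps one arm harms the others. We identify the part that cannot be recovered, for any number of arms and any eligibility criteria (Theorems \ref{t:exact} and \ref{t:max}). When arms differ only in their enrollment windows and are compared with a shared control, it is bounded by an absolute constant (Theorem \ref{t:platform}).

\medskip
\noindent\emph{2. Is the ECE estimand the best invariant choice?}\\
Any weighting fixed in advance is invariant to the ratios. We show that in platform trials no invariant estimand improves the worst-case price by more than a constant factor (Theorems \ref{t:platform} and \ref{t:pairs}). Under general eligibility criteria another invariant estimand improves it from order $J$ to order $\sqrt J$, and this is the best possible order (Theorem \ref{t:general}).

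\subsection{Prior work}

The closest work is \citet{bofill2026}. They compare the variances that result from the ECE and other target populations in a trial with two experimental arms and three periods, and they list the effect of the target population on precision among the unresolved questions of the field. \citet{bofill2024} derive optimal ratios for such a trial under the precision-weighted analysis. The ECE framework has been extended to re-enrollment \citep{wan2026} and to borrowing from nonconcurrent data \citep{qian2026}. For a single comparison under a given design, the optimality of precision (overlap) weights is due to \citet{crump2006}; see also \citet{li2018}. We know of no earlier bound on the cost of invariance that allows re-allocation and holds for many arms.

Several tools come from elsewhere. Allocation within a stratum follows \citet{neyman1934} and \citet{dunnett1955}. The duality between maximal inequalities and packing conditions is familiar from Carleson embeddings and sparse families; see \citet{hanninen2018}. We use the maximal inequalities of \citet{fs1971}, \citet{gms1997} and \citet{melas2005}. Fixing weights before the ratios are known resembles oblivious routing, where competitive ratios are also operator norms \citep{englert2009} and square-root bounds arise for a different objective \citep{azar2003,haji2007}.

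\subsection{Outline of the article}

Section 2 gives examples. Section 3 defines invariant estimands and their price. Section 4 describes two randomization rules and a new estimand, and Section 5 states the theory. Section 6 gives recommendations and limitations. All proofs are in the Supplement.

\section{Real and Stylized Trials}

\subsection{The SIMPLIFY trial}

SIMPLIFY \citep{mayer2023} compared stopping hypertonic saline, and stopping dornase alfa, with continued therapy in cystic fibrosis. Among the participants analyzed by \citet{qian2024}, 18 were eligible only for the first comparison, 139 only for the second, and 427 for both. A participant of the last kind can be given only one of the two experimental arms. A designer free to choose the estimands could fill each arm mainly with patients whom the other arm cannot use. The ECE estimands limit that freedom.

\subsection{Two stylized trials}

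\emph{A crowded window.} A platform has two enrollment windows of equal size. The control and arm 1 are open in both, and arms $2,\dots,J$ are open only in the second. Suppose patients are allocated equally among the open arms and outcomes have unit variance. With $n$ patients, the ECE effect of arm 1 is estimated with asymptotic variance $(J+3)/n$. The first window alone gives $8/n$ for its own effect. Theorem \ref{t:platform} shows that a loss growing with $J$, as here, can always be removed by better allocation.

\medskip
\emph{A common core.} An umbrella trial has $J+1$ subtypes. Subtype $j$ is eligible only for arm $j$ and the control, for $j=1,\dots,J$. The last subtype, the core, is eligible for every arm. Each ECE population gives substantial weight to the core, whose patients must be divided among all arms. Theorem \ref{t:general} shows that no allocation removes this loss.

\section{Estimands and Their Price}

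\subsection{Randomization procedure}

Patients are independent and identically distributed. The baseline variable $Z$ records the enrollment window and any eligibility variables. It takes values in a finite set $\cZ$, each with positive probability. The arms are $0,1,\dots,J$, with potential outcomes $Y^{(j)}$. Arm $j$ is available when $Z$ lies in the nonempty set $S_j$, and the control has $S_0=\cZ$.

A \emph{design} $\pi$ assigns arm $j$ with probability $\pi_j(Z)$, independently of the potential outcomes given $Z$. We require $\pi_j>0$ on $S_j$, $\pi_j=0$ off $S_j$, and $\sum_j\pi_j\le1$. Any unused probability can be given to the control without increasing any variance below. All designs have the same ECE populations.

A \emph{comparison} is a pair $c=(j,k)$ for which $S_c=S_j\cap S_k$ is nonempty, and we write $p_c=P(S_c)$. Let $\cC$ be the set of comparisons of interest. In the \emph{shared-control} case, $\cC=\{(j,0):1\le j\le J\}$ and we index comparisons by $j$. In the \emph{all-pairs} case, $\cC$ contains every comparison.

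The protocol is a \emph{platform} if $\cZ$ can be ordered so that each $S_j$ consists of consecutive values. This holds whenever availability depends only on calendar time and each arm opens and closes once.

\subsection{Allocation-invariant estimands}

A \emph{weight} for $c=(j,k)$ is a real function $\rho_c$ that vanishes off $S_c$ and has $E\rho_c(Z)=1$. It defines the effect $E\{\rho_c(Z)(Y^{(j)}-Y^{(k)})\}$. The ECE weight is $\one_{S_c}/p_c$. For a family of weights $\rho=(\rho_c)$, put
\[
V_c(\rho,\pi)=E\Big\{\rho_c^2\Big(\frac1{\pi_j}+\frac1{\pi_k}\Big);S_c\Big\},
\qquad
I_c(\pi)=E\Big(\frac{\pi_j\pi_k}{\pi_j+\pi_k};S_c\Big),
\]
where $E(\,\cdot\,;S)$ is the expectation over the event $S$. By the Cauchy--Schwarz inequality, $V_c(\rho,\pi)\ge1/I_c(\pi)$. Equality holds for the \emph{overlap weight}, which is proportional to $\pi_j\pi_k/(\pi_j+\pi_k)$ on $S_c$ and so depends on the design.

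We compare estimands under laws with constant treatment effects and unit conditional variance, with arbitrary time trends and stratum effects. All estimands take the same value under such laws, so their variances are comparable, and these variances determine local power. Weights cover more than linear estimands. Call $\theta_c$ an \emph{estimand for $c$} if it is a differentiable function of the means $\mu_l(z)=E(Y^{(l)}\mid Z=z)$, $z\in S_l$, that equals $\delta$ whenever $\mu_j-\mu_k\equiv\delta$ on $S_c$. It may depend on the law of $Z$ and on the sets $S_l$. It is \emph{allocation invariant} if it does not depend on $\pi$.

\begin{lemma}\label{l:weights}
Fix means with constant treatment effects. For each estimand $\theta_c$ there is a weight $\rho_c$ such that, with normal outcomes of unit variance and under any design $\pi$, the efficiency bound for $\theta_c$ is $V_c(\rho,\pi)$. Substituting the sample means of the arm-by-stratum cells attains this bound.
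\end{lemma}

Thus $1/I_c(\pi)$ is the least variance available under $\pi$ for any estimand, invariant or not. For the ECE weight, $V_c$ is the variance in Theorem 1(c) of \citet{qian2024} with adjustment for $Z$, scaled to the total sample size. We denote it by $V_c^{\ece}(\pi)$.

\subsection{Price}

\begin{definition*}[Price]
The price of a family of weights $\rho$ is
\[
\kappa(\rho)=\sup_{\pi}\ \inf_{\pi'}\ \max_{c\in\cC}\ V_c(\rho,\pi')\,I_c(\pi).
\]
The price of the ECE weights is denoted by $\kappa^{\ece}$.
\end{definition*}

A competitor chooses any design $\pi$ with $n$ patients and uses the most precise estimand for each comparison. We keep $\rho$, choose our own design $\pi'$, and draw patients from the same population. Any sample size above $\kappa(\rho)n$ lets us match the competitor in every comparison simultaneously, and no smaller factor always suffices.

\section{Design Methods}

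The methods in this section are for the shared-control case.

\subsection{Square-root designs}

Give each experimental arm a priority $a_j>0$, and within each stratum take
\begin{equation}\label{e:sqrt}
\pi_j(z)\propto a_j\one_{S_j}(z)\quad(j\ge1),\qquad
\pi_0(z)\propto\Big\{\sum_{j\ge1}a_j^2\one_{S_j}(z)\Big\}^{1/2}.
\end{equation}
Strata with no experimental arm go to the control. Equal priorities give the usual square-root rule. Theorem \ref{t:exact} shows that one priority per arm is all the freedom that is needed, however many strata there are.

\subsection{An online rule for platforms}

Choosing the priorities requires knowing all the arms. In a platform, suppose instead that arm $j$ announces on entry its window and an information target $t_j>0$. Put $r_j=t_j/p_j$, the information required per eligible patient. Write $k\preceq j$ for the ordering of arms by window size $p_k$, with ties broken by index. Define the load from arms no longer than $j$ by $\Lambda_j(z)=\sum_{k\preceq j}r_k\one_{S_k}(z)$, and set
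\begin{equation}\label{e:online}
\pi_j^{\rm on}(z)=\frac{32}{9}\cdot\frac{r_j}{\{4+\Lambda_j(z)\}\{4+\Lambda_j(z)-r_j\}},\qquad z\in S_j.
\end{equation}
The control receives the remaining probability. The rule uses only the arms that are currently open, and it makes long arms give way to short ones in crowded periods.

\subsection{Rationed weights}

For general eligibility we define a new invariant estimand. Label the experimental arms so that $p_1\le\dots\le p_J$. Put $\ell=\sqrt{3J}$, and start with unclaimed capacity $u_0\equiv1$. For $j=1,\dots,J$, proceed as follows.
\begin{itemize}
\item If $E(u_{j-1};S_j)\ge p_j/\ell$, call arm $j$ \emph{light}. Let $\phi_j$ be the multiple of $u_{j-1}\one_{S_j}$ with $E\phi_j=p_j/\ell$, and set $\rho_j^*=\ell\phi_j/p_j$.
\item Otherwise call arm $j$ \emph{heavy}. Let $\phi_j=u_{j-1}\one_{S_j}$, and let $\rho^*_j$ be the ECE weight.
\item In both cases set $u_j=u_{j-1}-\phi_j$.
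\end{itemize}
The weights $\rho^*$ are nonnegative and depend only on the eligibility sets and their prevalences. A light arm gives less weight to patients on whom rarer arms already rely.

\section{Efficiency Theory}

\subsection{The exact price}

An \emph{array} is a family $w=(w_c)_{c\in\cC}$ of real functions on $\cZ$, with $w_c$ vanishing off $S_c$. Define
\[
b_j(w)=\Big(\sum_{c\ni j}w_c^2\Big)^{1/2},\qquad
\|w\|^2=E\Big\{\sum_{j=0}^Jb_j(w)\Big\}^2,\qquad
(T_\rho w)_c=\rho_c\,Ew_c .
\]
Then $\|\cdot\|$ is a norm and $T_\rho$ is a linear projection.

\begin{theorem}\label{t:exact}
(a) For every protocol, every $\cC$ and every $\rho$,
\[
\kappa(\rho)=\max_{w\ne0}\frac{\|T_\rho w\|^2}{\|w\|^2}.
\]
(b) With a shared control and any positive numbers $v_j$, the infimum of $\max_jV_j^{\ece}(\pi)/v_j$ over designs is attained by a design of the form \eqref{e:sqrt}.
\end{theorem}

In particular $\kappa(\rho)\ge1$, and $\kappa(\rho)^{1/2}$ is convex in $\rho$. This gives a setting in which the ECE estimand is exactly optimal.

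\begin{corollary}[Symmetric protocols]\label{c:sym}
Let a finite group act on $\cZ$ and on the arms, preserving the law of $Z$ and the set $\cC$, with $gS_j=S_{gj}$. Suppose that for each $c\in\cC$ the elements fixing $c$ act transitively on $S_c$. Then $\kappa(\rho)\ge\kappa^{\ece}$ for every $\rho$.
\end{corollary}

With a shared control, the price can be read from the eligibility sets. Write $\|f\|_2^2=Ef(Z)^2$, and define their maximal operator and its squared norm by
\[
Mf(z)=\max_{j\ge1:\ z\in S_j}|E(f\mid S_j)|,\qquad
m=\max_{f\ne0}\frac{\|Mf\|_2^2}{\|f\|_2^2},
\]
where an empty maximum is zero.

\begin{theorem}\label{t:max}
With a shared control, suppose each of $S_1,\dots,S_J$ is the eligibility set of at least $r\ge1$ experimental arms. Then
\[
\frac{m}{(1+r^{-1/2})^2}\le\kappa^{\ece}\le m+\frac13 .
\]
\end{theorem}

Taking $r=1$ gives $m/4\le\kappa^{\ece}\le m+1/3$ for every protocol. A class of protocols therefore has a bounded price if and only if its eligibility sets satisfy a uniform $L^2$ maximal inequality.

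The same quantity limits what stronger assumptions could gain. Even if the effect is known to be constant and the control means are known exactly, the efficiency bound for arm $j$ is $1/E\pi_j$. Borrowing from nonconcurrent or external controls cannot improve on this.

\begin{corollary}[Comparison with model-based analyses]\label{c:any}
With a shared control, for every design $\pi$ there is a design $\pi'$ of the form \eqref{e:sqrt} such that $V_j^{\ece}(\pi')\le(1+\sqrt m)^2/E\pi_j$ for all $j$.
\end{corollary}

\subsection{Platform trials}

\begin{theorem}\label{t:platform}
Consider platforms with a shared control, and let $\varepsilon>0$.\\
(a) Every platform has $m\le3+2\sqrt2$, and hence $\kappa^{\ece}\le10/3+2\sqrt2<6.17$.\\
(b) Some platform has $\kappa^{\ece}>3+2\sqrt2-\varepsilon$.\\
(c) Some platform has $\kappa(\rho)>4-\varepsilon$ for every $\rho$.\\
(d) If some design $\pi$ has $I_j(\pi)\ge t_j$ for all $j$, then the online rule \eqref{e:online} is a design and satisfies $V_j^{\ece}(\pi^{\rm on})<22/t_j$ for all $j$.
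\end{theorem}

None of these bounds depends on the number of arms, the number open at once, or the lengths of the windows. In (d), the competing design may know all future arms. By (a) and Corollary \ref{c:any}, an ECE analysis using only concurrent controls can always be brought within a factor $(2+\sqrt2)^2<11.7$ of the bound that applies when the control means are known.

\begin{corollary}[Other eligibility structures]\label{c:other}
With a shared control:\\
(a) $m\le2$ for a platform in which $p_1=\dots=p_J$;\\
(b) $m\le2$ if the events $S_1,\dots,S_J$ are pairwise independent;\\
(c) $m\le4$ if any two eligibility sets are nested or disjoint;\\
(d) $m\le(3+2\sqrt2)^d$ if $Z$ has $d$ independent ordered components and each $S_j$ is a product of intervals.
\end{corollary}

For the SIMPLIFY prevalences, $m=1.19$ to two decimals, so the price is at most $1.53$.

\subsection{Comparisons between all arms}

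\begin{theorem}\label{t:pairs}
There are absolute constants $c_0,C_0>0$ such that the following hold in the all-pairs case, for every $J\ge1$.\\
(a) Every platform has $\kappa^{\ece}\le C_0\log(J+1)$.\\
(b) Some platform has $\kappa(\rho)\ge c_0\log(J+1)$ for every $\rho$.
\end{theorem}

The logarithm arises when a long arm is compared with arms whose windows have many different lengths. A competitor can run all of these comparisons in one short period, using the same patients on the long arm. An invariant estimand cannot be tailored to that period.

\subsection{Arbitrary eligibility}

\begin{theorem}\label{t:general}
Consider protocols with $J$ experimental arms and a shared control.\\
(a) Every protocol has $\kappa^{\ece}\le J+1/3$, and some protocol has $\kappa^{\ece}\ge J/16$.\\
(b) In every protocol the rationed weights satisfy $\kappa(\rho^*)\le8\sqrt{J/3}$.\\
(c) Some protocol has $\kappa(\rho)\ge\sqrt J/8$ for every $\rho$.
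\end{theorem}

Both lower bounds come from the common-core trial of Section 2.2. By Lemma \ref{l:weights}, the statements about every $\rho$ in Theorems \ref{t:platform}--\ref{t:general} apply to all allocation-invariant estimands. Table \ref{tab} collects the results.

\begin{table}[ht]
\centering
\caption{Worst-case price with $J$ experimental arms. The lower limits in the first row are approached as $J\to\infty$.}\label{tab}
\begin{tabular}{llcc}
\toprule
Eligibility & Comparisons & ECE estimand & Best invariant estimand\\
\midrule
Platform & Shared control & $5.82$ to $6.17$ & $4$ to $6.17$\\
Platform & All pairs & $\Theta(\log J)$ & $\Theta(\log J)$\\
Arbitrary & Shared control & $\Theta(J)$ & $\Theta(\sqrt J)$\\
\bottomrule
\end{tabular}
\end{table}

\section{Summary and Recommendations}

The cost of an allocation-invariant estimand is determined by the pattern of eligibility, and it can be computed before any outcome is observed. For platforms the results support the ECE estimand, provided the randomization ratios are chosen for it. The designs \eqref{e:sqrt} suffice when the arms are known in advance, and the rule \eqref{e:online} applies when they are not. For umbrella trials, the quantity $m$ should be examined at the planning stage. A large value means that no allocation can make the ECE estimand competitive for all precision requirements. The eligibility criteria can then be revised, or the rationed weights used if their target populations are clinically acceptable.

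Three limitations remain. First, the worst-case platform price is located only to within $1/3$, and the online constant is not optimized. Second, we treat enrollment windows as fixed, so closing an arm in response to outcomes is not covered. Third, the price is defined at constant effects and equal variances. Unequal variances multiply the upper bounds by at most the ratio of the largest to the smallest conditional variance. A varying conditional effect $\tau_c(Z)$ adds $\var(\tau_c\mid S_c)/p_c$ to the ECE variance. This term does not depend on the design and is at most $\var(\tau_c\mid S_c)/\{4I_c(\pi)\}$, because $I_c(\pi)\le p_c/4$.

\clearpage
\begin{center}{\Large\bf Supplementary Material}\end{center}
\setcounter{section}{0}\setcounter{equation}{0}\setcounter{lemma}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S\arabic{equation}}
\renewcommand{\thelemma}{S\arabic{lemma}}

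\section{Maximal inequalities used}

For a function on the real line, let $\cM f(x)$ be the supremum of the averages of $|f|$ over intervals containing $x$. We use three published results.
\begin{enumerate}
\item[(F1)] The norm of $\cM$ on $L^2(\mathbb R)$ is $1+\sqrt2$ \citep{gms1997}.
\item[(F2)] The maximal operator over the dyadic subintervals of $[0,1]$ has norm $2$ on $L^2[0,1]$ \citep{melas2005}.
\item[(F3)] There is an absolute constant $C$ such that $\int_{\{\cM g>\lambda\}}u\le C\lambda^{-1}\int g\,\cM u$ for all $g,u\ge0$ and $\lambda>0$ \citep{fs1971}.
\end{enumerate}
In a platform, we represent the ordered values $z$ by consecutive subintervals of $[0,1]$ with lengths $P(Z=z)$, and extend functions by zero. Every $S_c$ is then an interval, and $Mf\le\cM f$.

\section{Technical proofs}

\subsection{Proof of Lemma \ref{l:weights}}

The derivative of $\theta_c$ at the given means vanishes in each direction $h$ with $h_j=h_k$ on $S_c$. It therefore has the form $E\{\rho_c(h_j-h_k)\}$, with $\rho_c$ vanishing off $S_c$. Taking $h_j=\one_{S_c}$ and all other components zero gives $E\rho_c=1$.

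The Fisher information for the means is diagonal, with entries $P(Z=z)\pi_l(z)$. The efficiency bound is thus $V_c(\rho,\pi)$. The cell means are the maximum likelihood estimators, and they attain it by the delta method. \qed

\subsection{An attainability criterion}

For an array $w$, let
\[
Q(w,\pi)=\sum_{c=(j,k)\in\cC}E\Big\{w_c^2\Big(\frac1{\pi_j}+\frac1{\pi_k}\Big);S_c\Big\}
=\sum_jE\Big\{\frac{b_j(w)^2}{\pi_j};S_j\Big\}.
\]
At each $z$ we have $\sum_jb_j^2/\pi_j\ge(\sum_jb_j)^2$. Where $w(z)\neq0$, equality holds exactly when $\pi_j=b_j/\sum_lb_l$ for all $j$. Such probabilities are limits of designs, so
\begin{equation}\label{e:neyman}
\inf_\pi Q(w,\pi)=\|w\|^2 .
\end{equation}
Applying $V_c\ge1/I_c$ to each component gives
\begin{equation}\label{e:overlap}
Q(w,\pi)\ge\sum_c\frac{(Ew_c)^2}{I_c(\pi)},
\end{equation}
with equality when each $w_c$ is a multiple of the overlap weight of $\pi$. For numbers $a=(a_c)$, write $a\rho$ for the array $(a_c\rho_c)$.

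\begin{lemma}\label{l:sep}
Let $v_c>0$. Then $\inf_{\pi'}\max_cV_c(\rho,\pi')/v_c\le1$ if and only if $\|a\rho\|^2\le\sum_ca_c^2v_c$ for every $a$.
\end{lemma}

\begin{proof}
Since $Q(a\rho,\pi')=\sum_ca_c^2V_c(\rho,\pi')$, necessity follows from \eqref{e:neyman}.

For sufficiency, let $\mathcal V$ be the set of vectors that dominate $(V_c(\rho,\pi'))_c$ coordinatewise for some design $\pi'$. It is convex, because each $V_c$ is convex in $\pi'$. If the infimum exceeds $1$, then $v$ lies outside the closure of $\mathcal V$. Hence some $\lambda$ satisfies $\lambda\cdot v<\inf_{x\in\mathcal V}\lambda\cdot x$. As $\mathcal V$ is closed under increasing coordinates, $\lambda\ge0$. With $a_c=\sqrt{\lambda_c}$, the right side is $\|a\rho\|^2$ by \eqref{e:neyman}, which contradicts the stated inequality.
\end{proof}

\subsection{Proof of Theorem \ref{t:exact}}

(a) Let $K>0$. By Lemma \ref{l:sep}, $\kappa(\rho)\le K$ if and only if
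\begin{equation}\label{e:crit}
\|a\rho\|^2\le K\sum_c\frac{a_c^2}{I_c(\pi)}\qquad\text{for all $a$ and all $\pi$}.
\end{equation}
Suppose \eqref{e:crit} holds. Given $w$, put $a_c=Ew_c$, so that $T_\rho w=a\rho$. By \eqref{e:overlap}, $\|T_\rho w\|^2\le KQ(w,\pi)$ for every $\pi$. Then \eqref{e:neyman} gives $\|T_\rho w\|^2\le K\|w\|^2$.

Conversely, suppose this last inequality holds for all $w$. Given $a$ and $\pi$, let $w_c$ be $a_c$ times the overlap weight of $\pi$. Then $T_\rho w=a\rho$ and $\|w\|^2\le Q(w,\pi)=\sum_ca_c^2/I_c(\pi)$. This is \eqref{e:crit}.

(b) Join two experimental arms when their eligibility sets meet. Different connected components use disjoint strata, so we may treat one component at a time and discard strata with no experimental arm. On a sublevel set of $\max_jV_j^{\ece}/v_j$, the probabilities of all available arms are bounded away from zero. The minimizers therefore form a nonempty compact set. Choose one, $\pi'$, that minimizes $\sum_jV_j^{\ece}$ over this set.

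No design improves all the variances of $\pi'$, so its variance vector lies on the boundary of $\mathcal V$. A supporting hyperplane gives a nonzero $\lambda\ge0$ such that $\pi'$ minimizes $\sum_j\lambda_jV_j^{\ece}$. Put $a_j=\sqrt{\lambda_j}/p_j$. The equality case of \eqref{e:neyman} shows that $\pi'$ has the form \eqref{e:sqrt} on every $S_j$ with $\lambda_j>0$. If $S_k$ meets such an $S_j$, then $\lambda_k>0$, because $\pi'_k>0$ on $S_k$. By connectedness, all the priorities are positive. \qed

\subsection{Proof of Corollary \ref{c:sym}}

Define $(g\rho)_{gc}(gz)=\rho_c(z)$. Then $\kappa(g\rho)=\kappa(\rho)$. Let $\bar\rho$ be the average of $g\rho$ over the group. Each $\bar\rho_c$ is invariant under the elements fixing $c$, so it is constant on $S_c$ and equals the ECE weight. Since $T_\rho$ is linear in $\rho$, Theorem \ref{t:exact}(a) and the triangle inequality give $\kappa(\bar\rho)\le\kappa(\rho)$. \qed

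\subsection{Proof of Theorem \ref{t:max} and Corollary \ref{c:any}}

With a shared control, $\sum_{j=0}^Jb_j(w)=|w|_1+|w|_2$, where $|w|_1$ and $|w|_2$ are the pointwise $\ell^1$ and $\ell^2$ norms of $(w_1,\dots,w_J)$. Put $X=\||w|_1\|_2$ and $Y=\||w|_2\|_2$. Since $|w|_1\ge|w|_2$,
\begin{equation}\label{e:xy}
Y\le X,\qquad \|w\|^2\ge X^2+3Y^2 .
\end{equation}
We prove the upper bound for general weights, as Theorem \ref{t:general} needs this.

\begin{lemma}\label{l:upper}
Let $\rho_j\ge0$ for all $j$. Put $M_\rho f(z)=\max_{j\ge1:\,z\in S_j}|E(\rho_jf)|$, let $m_\rho$ be its squared norm on $L^2$, and put $s=\max_jp_jE\rho_j^2$. Then
\[
\|T_\rho w\|\le\sqrt{m_\rho}\,X+\sqrt s\,Y,\qquad \kappa(\rho)\le m_\rho+s/3 .
\]
\end{lemma}

\begin{proof}
For $f\ge0$,
\[
E(f\,|T_\rho w|_1)=\sum_j|Ew_j|\,E(\rho_jf)\le E(|w|_1M_\rho f)\le\sqrt{m_\rho}\,X\|f\|_2 .
\]
Hence $\||T_\rho w|_1\|_2\le\sqrt{m_\rho}\,X$. Also $(Ew_j)^2\le p_jEw_j^2$, so
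\[
E|T_\rho w|_2^2=\sum_j(Ew_j)^2E\rho_j^2\le sY^2 .
\]
The triangle inequality gives the first claim. By Cauchy--Schwarz, the square of its right side is at most $(m_\rho+s/3)(X^2+3Y^2)$. Now use \eqref{e:xy} and Theorem \ref{t:exact}(a).
\end{proof}

For the ECE weights, $m_\rho=m$ and $s=1$. This proves the upper bound in Theorem \ref{t:max}.

For the lower bound, take $f\ge0$ with $\|f\|_2=1$ and $\|Mf\|_2^2=m$. At each $z$ with an available experimental arm, choose a set attaining $Mf(z)$, and $r$ arms with that eligibility set. Put $w_j(z)=Mf(z)/r$ for these arms and $w_j(z)=0$ for the others. Then $\|w\|=(1+r^{-1/2})\sqrt m$. For the ECE weights,
\[
\|T_\rho w\|\ge E(f\,|T_\rho w|_1)=\sum_jEw_j\,E(f\mid S_j)=E(Mf)^2=m .
\]
Theorem \ref{t:exact}(a) gives the bound.

For Corollary \ref{c:any}, given $a$, take $w_j=a_j\pi_j/E\pi_j$. Since $\sum_j\pi_j\le1$, Cauchy--Schwarz gives $X^2\le\sum_ja_j^2/E\pi_j$. By Lemma \ref{l:upper} and \eqref{e:xy}, the ECE weights satisfy
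\[
\|a\rho\|^2=\|T_\rho w\|^2\le(1+\sqrt m)^2\sum_j\frac{a_j^2}{E\pi_j}.
\]
Apply Lemma \ref{l:sep} and Theorem \ref{t:exact}(b). \qed

\subsection{Proof of Theorem \ref{t:platform}}

(a) This follows from $Mf\le\cM f$, (F1) and Theorem \ref{t:max}.

(b) By (F1) and density, choose a compactly supported $f\ge0$ with
\[
\|\cM f\|_2^2>(3+2\sqrt2-\varepsilon/2)\|f\|_2^2 .
\]
By monotone convergence, this inequality remains true when the supremum defining $\cM$ is restricted to a suitable finite family of intervals. Rescale so that these intervals and the support of $f$ lie in $[0,1]$. Take as windows the cells cut out by their endpoints. Replacing $f$ by its cell averages preserves its average on each interval of the family and does not increase its norm. Open $r$ arms on each interval. The resulting platform has $m>3+2\sqrt2-\varepsilon/2$, and Theorem \ref{t:max} gives the claim for large $r$.

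(c) Take $2^D$ equally likely windows, and open $r$ arms on each dyadic block of windows. The automorphisms of the binary tree act on the windows and on the arms. Those fixing a block act transitively on its windows. Corollary \ref{c:sym} and Theorem \ref{t:max} give $\kappa(\rho)\ge m/(1+r^{-1/2})^2$ for every $\rho$. By (F2) and monotone convergence, $m\to4$ as $D\to\infty$. Take $D$ and $r$ large.

(d) Put $\psi(x)=x/(4+x)$. On $S_j$, the rule is
\[
\pi_j^{\rm on}=\tfrac89\{\psi(\Lambda_j)-\psi(\Lambda_j-r_j)\}.
\]
The sum over open arms telescopes and is less than $8/9$. Thus $\pi^{\rm on}$ is a design, with $\pi_0^{\rm on}>1/9$.

Fix $j$, and let $f=\Lambda_j\one_{S_j}$. The sets $S_k$ with $k\preceq j$ that meet $S_j$ all lie in an interval $\tilde S$ with $P(\tilde S)\le3p_j$. Also $t_k\le I_k(\pi)\le E\pi_k$. Summing over these $k$,
\[
\|f\|_2^2=E(f\Lambda_j)=\sum_kt_kE(f\mid S_k)
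\le E\sum_k\pi_kE(f\mid S_k)\le E(Mf;\tilde S)\le\sqrt{3p_jm}\,\|f\|_2 .
\]
Therefore $E(\Lambda_j^2\mid S_j)\le3m$. Moreover $r_j\le I_j(\pi)/p_j\le1/4$. Hence
\[
t_jV_j^{\ece}(\pi^{\rm on})=r_jE\Big(\frac1{\pi_j^{\rm on}}+\frac1{\pi_0^{\rm on}}\Bigm|S_j\Big)
\le\frac9{32}\big(4+\sqrt{3m}\big)^2+\frac94 .
\]
Since $\sqrt{3m}\le\sqrt3(1+\sqrt2)<4.19$, the right side is less than $22$. \qed

\subsection{Proof of Corollary \ref{c:other} and the SIMPLIFY value}

Take $f\ge0$ throughout.

(a) With common length $p$, we have $Mf(x)^2\le p^{-1}\int_{x-p}^{x+p}f^2$. Integrate over $x$.

(b) The centered indicators of the $S_j$ are orthogonal, with variances at most $p_j$. Bessel's inequality gives $\sum_jp_j\{E(f\mid S_j)-Ef\}^2\le\var(f)$. Hence
\[
\|Mf\|_2\le Ef+\var(f)^{1/2}\le\sqrt2\|f\|_2 .
\]

(c) The event $\{Mf>\lambda\}$ is a disjoint union of maximal sets $S_j$ with $E(f\mid S_j)>\lambda$. So $\lambda P(Mf>\lambda)\le E(f;Mf>\lambda)$. Integrating over $\lambda$ gives $\|Mf\|_2^2\le2\|f\|_2\|Mf\|_2$, as in Doob's inequality.

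(d) By independence, $Mf$ is bounded by the composition of the operators $\cM$ acting in the $d$ coordinates. Apply (F1) to each.

For SIMPLIFY, give the group eligible for both arms to one of them. This partitions $\cZ$ into $A_1\subset S_1$ and $A_2\subset S_2$. Then $m$ is the maximum, over the two choices, of the largest eigenvalue of the $2\times2$ matrix with entries $\{P(A_i)P(A_j)\}^{1/2}P(S_i\cap S_j)/(p_ip_j)$. The two eigenvalues are $1.189$ and $1.030$ to three decimals. \qed

\subsection{Proof of Theorem \ref{t:pairs}}

Here $C$ denotes an absolute constant that may change from line to line.

\begin{lemma}\label{l:fs}
For nonnegative functions $g_0,\dots,g_J$ on $\mathbb R$,
\[
\Big\|\sum_j\cM g_j\Big\|_2\le C\log(J+1)\Big\|\sum_jg_j\Big\|_2 .
\]
\end{lemma}

\begin{proof}
This is the Fefferman--Stein argument, with the dependence on the exponent recorded. Put $q=1+1/\log(J+7)$, so that $1<q<3/2$. The set $\{\cM g>\lambda\}$ is contained in $\{\cM(g\one_{\{g>\lambda/2\}})>\lambda/2\}$. Apply (F3) and integrate against $q\lambda^{q-1}d\lambda$ to get
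\[
\int(\cM g)^qu\le\frac C{q-1}\int g^q\,\cM u .
\]
Let $\sigma=2/(2-q)>2$ be the exponent conjugate to $2/q$. By Jensen's inequality and (F1), $\|\cM u\|_\sigma\le(1+\sqrt2)\|u\|_\sigma$. Sum the display over $g=g_j$, and take the supremum over $u\ge0$ with $\|u\|_\sigma=1$. This gives
\[
\Big\|\sum_j(\cM g_j)^q\Big\|_{2/q}\le\frac C{q-1}\Big\|\sum_jg_j^q\Big\|_{2/q}\le\frac C{q-1}\Big\|\sum_jg_j\Big\|_2^q .
\]
Finally, $\sum_j\cM g_j\le(J+1)^{1-1/q}\{\sum_j(\cM g_j)^q\}^{1/q}$, and $(J+1)^{1-1/q}\le e$.
\end{proof}

(a) Let $T$ be $T_\rho$ for the ECE weights. Fix $w$, and choose $f\ge0$ with $\|f\|_2=1$ and $\|Tw\|=E\{f\sum_jb_j(Tw)\}$. Choose functions $\gamma_{jc}$ such that, pointwise,
\[
\sum_{c\ni j}\gamma_{jc}^2\le1,\qquad b_j(Tw)=\sum_{c\ni j}\gamma_{jc}(Tw)_c .
\]
Put $\beta_{jc}=E(f\gamma_{jc}\mid S_c)$ and $R_j=\sum_{c\ni j}\beta_{jc}^2\one_{S_c}$. Then
\begin{equation}\label{e:dual}
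\|Tw\|=E\sum_j\sum_{c\ni j}w_c\beta_{jc}\le E\sum_jb_j(w)R_j^{1/2}\le\|w\|\,\big(E\max_jR_j\big)^{1/2}.
\end{equation}
Partition $[0,1]$ into sets $A_j$ on which $R_j$ is largest, and put $g_j=\one_{A_j}\cM f$. On $S_c$, Cauchy--Schwarz gives
\[
\beta_{jc}^2\le E(f\gamma_{jc}^2\mid S_c)E(f\mid S_c)\le E(f\gamma_{jc}^2\mid S_c)\,\cM f .
\]
Therefore
\begin{align*}
E\max_jR_j&\le\sum_j\sum_{c\ni j}E(f\gamma_{jc}^2\mid S_c)\,E(g_j;S_c)\\
&=\sum_j\sum_{c\ni j}E(f\gamma_{jc}^2;S_c)\,E(g_j\mid S_c)\le E\Big(f\sum_j\cM g_j\Big).
\end{align*}
Since $\sum_jg_j\le\cM f$, Lemma \ref{l:fs} and (F1) bound the last expression by $C\log(J+1)$. Now use \eqref{e:dual} and Theorem \ref{t:exact}(a).

(b) Take $2^D$ equally likely windows, with $D\ge1$. Open one \emph{short} arm on each dyadic block of $2^h$ windows, for $h=1,\dots,D$. Open $D2^D$ \emph{long} arms throughout, one of which is the control. There are $(D+1)2^D-1$ arms in total. Let the tree automorphisms act on the windows and short arms, and fix the long arms. Corollary \ref{c:sym} applies, so it suffices to bound $\kappa^{\ece}$.

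Attach $D$ long arms to each window, and let $x(l)$ be the window of long arm $l$. For each short arm $B$ whose block contains $x(l)$, put $w_{(l,B)}=\one_{\{x(l)\}}$. Set all other components to zero. In each window, exactly $D$ long arms and $D$ short arms have $b_j(w)=\sqrt D$, and the other arms have $b_j(w)=0$. So $\|w\|=2D^{3/2}$.

If $B$ has $2^h$ windows and contains $x(l)$, then $(Tw)_{(l,B)}=2^{-h}\one_B$. Fix a window $y$. For each $h$, there are $2^{h-1}$ windows whose smallest common block with $y$ has size $2^h$. Each long arm attached to one of them has $b_l(Tw)(y)\ge2^{-h}$. Thus
\[
\sum_lb_l(Tw)(y)\ge D\sum_{h=1}^D2^{h-1}2^{-h}=D^2/2 .
\]
It follows that $\kappa^{\ece}\ge(D^2/2)^2/(4D^3)=D/16$.

For general $J$, take the largest $D$ for which this construction fits, and add arms that are open throughout. By Theorem \ref{t:exact}(a), adding comparisons cannot lower the price. Since $D$ has order $\log J$, and $\kappa\ge1$ covers small $J$, the claim follows. \qed

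\subsection{Proof of Theorem \ref{t:general}}

\emph{Upper bound in (a).} We have $E(Mf)^2\le\sum_jp_jE(f\mid S_j)^2\le JEf^2$. Apply Theorem \ref{t:max}.

\medskip
\emph{Part (b).} The construction gives $\phi_j\ge0$, $\sum_j\phi_j\le1$ and $E\phi_j\le p_j/\ell$. Every weight satisfies $\rho_j^*\le\ell/p_j$, so $s\le\ell$ in Lemma \ref{l:upper}. It remains to bound $m_{\rho^*}$. Let $f\ge0$. Then $(M_{\rho^*}f)^2\le L^2+H^2$, where $L$ and $H$ are the corresponding maxima over light and heavy arms.

For the light arms, Jensen's inequality gives
\[
EL^2\le\sum_{j\text{ light}}p_j\{E(\rho_j^*f)\}^2\le\ell\sum_{j\text{ light}}E(\phi_jf^2)\le\ell\,Ef^2 .
\]

For the heavy arms, let $f^*$ be the decreasing rearrangement of $f$, extended by zero, and put $F(t)=t^{-1}\int_0^tf^*$. Then $F$ is nonincreasing and $E(f\mid S_j)\le F(p_j)$. Hardy's inequality gives $\int_0^\infty F^2\le4Ef^2$.

Let $U_j$ be the union of the sets $S_i$ over heavy arms $i\le j$, with $U_0$ empty. A heavy arm exhausts the capacity in its eligibility set, so $u_j=0$ on $U_j$. Since the arms are ordered by prevalence,
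\[
P(U_j)\le E(1-u_j)=\sum_{i\le j}E\phi_i\le Jp_j/\ell .
\]
On $U_j\setminus U_{j-1}$, every available heavy arm has prevalence at least $p_j$. There we have $H\le F(p_j)\le F\{\ell P(U_j)/J\}$. Off $U_J$ we have $H=0$. Summing over the nonempty sets $U_j\setminus U_{j-1}$ and using the monotonicity of $F$,
\[
EH^2\le\sum_j\{P(U_j)-P(U_{j-1})\}F\{\ell P(U_j)/J\}^2\le\int_0^\infty F(\ell t/J)^2dt\le\frac{4J}\ell Ef^2 .
\]
Lemma \ref{l:upper} now gives $\kappa(\rho^*)\le\ell+4J/\ell+\ell/3=8\sqrt{J/3}$.

\medskip
\emph{Lower bounds in (a) and (c).} In the common-core trial, give each of the subtypes $1,\dots,J$ probability $1/(J+\beta)$, and give the core probability $\beta/(J+\beta)$. For any weights $\rho$, let $\eta_j=E(\rho_j;\text{core})$.

Suppose first that $\eta_j<1/2$ for some $j$. Take $w_j=\one_{S_j}$ and all other components zero. Then
\[
\frac{\|T_\rho w\|^2}{\|w\|^2}=p_jE\rho_j^2\ge(1+\beta)(1-\eta_j)^2\ge\frac\beta4 .
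\]
Suppose instead that $\eta_j\ge1/2$ for all $j$. Let $w_j$ be the indicator of subtype $j$, for each $j$. Then $\|w\|^2=4J/(J+\beta)$. On the core, $(T_\rho w)_j=\eta_j/\beta$, so $|T_\rho w|_1\ge J/(2\beta)$ there. Hence
\[
\frac{\|T_\rho w\|^2}{\|w\|^2}\ge\frac{\beta\{J/(2\beta)\}^2}{4J}=\frac J{16\beta}.
\]
With $\beta=\sqrt J/2$, both bounds equal $\sqrt J/8$, which proves (c). With $\beta=1$, the ECE weights have $\eta_j=1/2$, and the second bound gives $\kappa^{\ece}\ge J/16$. \qed

\end{document}
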